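\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LIAM}{$\lambda$IAM}
\newcommand{\X}{\mathsf{X}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\spc}[1]{|#1|_{\mathsf{sp}}}
\newcommand{\emp}{[\,]}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\begin{document}
\title{The Space of Interaction, Without Exhaustion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accattoli, Dal Lago, and Vanoni proved that the weight of a tree intersection type derivation is exactly the space used by the interaction abstract machine on the typed term. Their proof relates the machine to the derivation through an invariant about auxiliary test runs. It then shows that the whole derivation is visited by means of a second bisimulation, which follows $\beta$-reduction.

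We give a short, self-contained proof of the same theorem that needs neither tool. One induction on the derivation shows that its occurrences of the ground type form a single path. One recursion on the depth of tree types labels that path with machine states. The proof never reduces a term and never runs a test.
\end{abstract}

\section{Introduction}

A type derivation can record how much work a program does. With non-idempotent intersection types, de Carvalho showed that it records the running time of Krivine's machine~\cite{deC}. This paper is about the corresponding result for space, and about how little is needed to prove it.

\paragraph*{Interaction and Space} The interaction abstract machine comes from Girard's geometry of interaction~\cite{Gir}, through the work of Mackie~\cite{Mac} and of Danos and Regnier~\cite{DR}. It evaluates a term by moving a token over it, and its space is the largest size that the token reaches. Accattoli, Dal Lago, and Vanoni presented it directly on $\lambda$-terms, under the name \LIAM~\cite{Mach}, and measured its time with intersection types~\cite{Time}. In~\cite{Space} they introduced \emph{tree types}, in which intersections may be nested, and proved the following exact bound.
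\begin{quote}
\emph{If a closed term $t$ has a tree type derivation of $\vdash t:\star$ of weight $w$, then the complete \LIAM{} run on $t$ uses space exactly $w$.}
\end{quote}

\paragraph*{The Known Proof} The idea of~\cite{Space} is that states of the run correspond to occurrences of $\star$ in the derivation. There are two obstacles.

First, the token has to be recovered from the derivation. For this, \cite{Space} equips every state of an auxiliary machine with two families of \emph{tests}, and proves by induction on runs that all tests succeed, hereditarily. This is the \emph{exhaustible invariant}. Tokens are extracted from the outcomes of the tests. Two further case analyses on transitions show that extraction is a bisimulation and that it yields tokens of the expected size.

Second, the bound is exact because the run visits every occurrence of $\star$. This is obtained from the normalization of typed terms, via a quantitative substitution lemma and subject reduction, together with another bisimulation, between a derivation and its reduct.

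\subsection{Contributions of the Paper}
We prove the theorem as stated, for every derivation and every pointer size, and the termination of the run comes as part of the conclusion. No result from the literature is assumed. Each obstacle is removed by a short argument about one fixed derivation.

\paragraph*{Readiness Instead of Reduction} That every $\star$ is visited is a connectedness property of a finite graph. We prove it by induction on the derivation, with a predicate defined by induction on types (Lemma~\ref{l:main}). This replaces substitution, subject reduction, normalization, and the second bisimulation.

\paragraph*{Labels Instead of Tests} Every leaf of a tree type can be traced back to at most one axiom. The token entry for that axiom is built from the entries of other leaves, and these are \emph{strictly less deep} in their trees. Entries can therefore be defined by recursion on depth, and their size is known as soon as they are defined (Lemma~\ref{l:labels}). This replaces the tests, the invariant, and the separate analysis of sizes. The correspondence with the machine becomes a table of four lines. In~\cite{Space} the tree structure only measures tokens, whereas here it also constructs them.

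\paragraph*{Related Work} The machine, the types, the weights, and the plan of matching states with occurrences of $\star$ are from~\cite{Time,Space}. Our graph is the transition graph of the generalized Tree IAM of~\cite{Space}, and Lemmas~\ref{l:shape} and~\ref{l:weights} rework bookkeeping found there. Catozi, Dal Lago, and Vanoni~\cite{CDV} recently extended the time analysis to jumping machines, again through a bisimilar machine on derivations. We know of no proof of the space theorem by a different route.

The ingredients of our argument have precedents. Readiness is an adaptation of Tait's computability method~\cite{Tait}. That tokens visit all the atoms of a multiplicative proof is known, see for instance Dal Lago and Zorzi~\cite{DZ}, and rigid derivations can be read as linear terms, as in Mazza, Pellissier, and Vial~\cite{MPV}. The notion of \emph{thread}, a chain of occurrences identified by the typing rules, is borrowed from Vial~\cite{Vial}, who uses it for another purpose.

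\paragraph*{Proofs} Two routine inductions are in the Appendix. Everything else is proved where it is stated.

\section{The Interaction Abstract Machine}

Terms are given by $t,u,r::=x\mid\lambda x.t\mid tu$, and we give distinct names to bound variables. A \emph{context} $C$ is a term with one hole $\hole$, and its \emph{level} is the number of arguments that contain the hole. A \emph{position} of $t$ is a pair $(u,C)$ with $C\plug{u}=t$.

\paragraph*{States} \emph{Logged positions}, \emph{logs}, and \emph{tapes} are defined, respectively, by
\[
l::=(x,\lambda x.D,L)\qquad\qquad L::=\epsilon\mid l\cdot L\qquad\qquad \tau::=\epsilon\mid\bullet\cdot\tau\mid l\cdot\tau,
\]
where in a logged position the length of $L$ is the level of the context $D$. A \emph{state} consists of a position, a log, a tape, and a direction, $\dn$ or $\up$. The initial state of a closed term $t$ is $(t,\hole,\epsilon,\epsilon,\dn)$.

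\paragraph*{Transitions} The \LIAM{} has eight transitions. Four of them are
\[
\begin{array}{rcl}
(ru,\ C,\ L,\ \tau,\ \dn)&\to_{\bullet1}&(r,\ C\plug{\hole u},\ L,\ \bullet\cdot\tau,\ \dn)\\[2pt]
(\lambda x.u,\ C,\ L,\ \bullet\cdot\tau,\ \dn)&\to_{\bullet2}&(u,\ C\plug{\lambda x.\hole},\ L,\ \tau,\ \dn)\\[2pt]
(x,\ C\plug{\lambda x.D},\ L'\cdot L,\ \tau,\ \dn)&\to_{\mathsf{var}}&(\lambda x.D\plug{x},\ C,\ L,\ (x,\lambda x.D,L')\cdot\tau,\ \up)\\[2pt]
(r,\ C\plug{\hole u},\ L,\ l\cdot\tau,\ \up)&\to_{\mathsf{arg}}&(u,\ C\plug{r\hole},\ l\cdot L,\ \tau,\ \dn)
\end{array}
\]
where the length of $L'$ is the level of $D$. The other four, called $\bullet3$, $\bullet4$, $\mathsf{bt2}$, and $\mathsf{bt1}$ in this order, are their \emph{mirrors}: exchange the two states and flip both directions. By inspection, the machine is deterministic, and no transition applies to a state $(\lambda x.u,C,L,\epsilon,\dn)$. A run is \emph{complete} if it goes from an initial state to a state where no transition applies.

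\paragraph*{Space} Fix a real number $\X>0$, the size of a pointer. The intended value is $\log|t|$, but it plays no role. Set
\[
\spc{\bullet}:=1,\qquad\qquad \spc{(x,\lambda x.D,L)}:=\X+\spc{L}.
\]
The size of a log or a tape is the sum of the sizes of its entries. The size of a state is that of its log plus that of its tape. The space $\spc{\rho}$ of a run $\rho$ is the maximum size of its states.

\section{Tree (Intersection) Types}

\paragraph*{Types and Weights} \emph{Linear types}, \emph{tree types}, and \emph{generic types} are
\[
A::=\star\mid T\to A\qquad\qquad T::=[G_1,\dots,G_n]\quad(n\geq0)\qquad\qquad G::=A\mid T.
\]
Tree types are sequences, and $\uplus$ concatenates them. The weight of a type is given by
\[
\|\star\|:=\|\emp\|:=0,\qquad \|T\to A\|:=\max\{\|T\|,\|A\|+1\},\qquad \|[G_1,\dots,G_n]\|:=\X+\max_i\|G_i\|\quad(n\geq1).
\]
An \emph{environment} $\Gamma$ maps variables to tree types, all but finitely many of them to $\emp$. Concatenation extends to environments pointwise, and $[\Gamma]$ is obtained by replacing every non-empty $\Gamma(x)$ with $[\Gamma(x)]$. The weighted typing rules are:\footnote{The figures of~\cite{Space} display an environment in $\textsf{T-}\lambda_\star$. It has to be empty, as the relevance lemma of that paper requires. Otherwise $(\lambda x.\lambda y.y)(\lambda z.z)$, which runs in space $1$, could be given weight $\max\{\X,1\}$.}
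\begin{gather*}
\frac{}{x:[A]\vdash^{\|A\|}x:A}\,\textsf{T-Var}\qquad
\frac{\Gamma,x:T\vdash^{w}u:A}{\Gamma\vdash^{\max\{w,\|T\to A\|\}}\lambda x.u:T\to A}\,\textsf{T-}\lambda\qquad
\frac{}{\vdash^{0}\lambda x.u:\star}\,\textsf{T-}\lambda_\star\\[6pt]
\frac{\Gamma\vdash^{w}r:T\to A\quad\ \Delta\vdash^{v}u:T}{\Gamma\uplus\Delta\vdash^{\max\{w,v\}}ru:A}\,\textsf{T-@}\qquad
\frac{(\Gamma_i\vdash^{w_i}u:G_i)_{1\leq i\leq n}\quad\ n\geq1}{[\uplus_i\Gamma_i]\vdash^{\X+\max_iw_i}u:[G_1,\dots,G_n]}\,\textsf{T-many}\qquad
\frac{}{\vdash^{0}u:\emp}\,\textsf{T-none}
\end{gather*}
By \emph{axiom} we mean an instance of \textsf{T-Var}.

\paragraph*{Leaves and Depth} The \emph{leaves} of $T$ are the linear types found by opening its nested brackets, from left to right and without entering arrows. The \emph{depth} of a leaf is the number of brackets opened to get to it. For instance, the leaves of $[A,[A',A'']]$ have depths $1,2,2$.

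A type is \emph{trim} if $\emp$ never occurs in it as an entry of a tree type. Thus $\emp\to\star$ is trim, while $[\emp]$ is not. The weight of $[\emp]$ is not accounted for by any occurrence of $\star$, so such types must be kept out of the way. We do not forbid them: we shall prove that they do not occur.

\begin{lemma}[Shape of derivations]\label{l:shape}
Let $T$ have leaves $A_1,\dots,A_n$, of depths $d_1,\dots,d_n$.
\begin{enumerate}
\item A derivation of $\Delta\vdash^v u:T$ ends with a tree of \textsf{T-many} and \textsf{T-none} rules whose premises are $n$ judgments $\Delta_i\vdash^{v_i}u:A_i$. The $i$-th lies above $d_i$ of these \textsf{T-many} rules. If $T$ is trim then $v=\max_i(d_i\X+v_i)$ and $\|T\|=\max_i(d_i\X+\|A_i\|)$, where $\max\emptyset=0$.
\item A derivation of $\Gamma\vdash^w u:G$ with $\Gamma(x)=T$ has exactly $n$ axioms for free occurrences of $x$ in $u$. The $i$-th from the left has type $A_i$ and lies above $d_i-1$ rules \textsf{T-many}. If all the $A_i$ are trim, then so is $T$.
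\end{enumerate}
\end{lemma}

\section{The Graph of a Derivation}

From now on we fix a closed term $t$ and a derivation $\pi$ of $\vdash^w t:\star$. A \emph{judgment} means an occurrence in $\pi$ of a judgment with a \emph{linear} type. The last one is the \emph{root}. Each judgment types a position of $t$.

A judgment $J$ concluded by \textsf{T-@} is an \emph{application}. Its \emph{function} $F$ is its left premise, and its \emph{arguments} $U_1,\dots,U_n$ are given by Lemma~\ref{l:shape}.1. A judgment $J$ concluded by $\textsf{T-}\lambda$ is an \emph{abstraction}. Its \emph{body} $B$ is its premise, and it \emph{binds} the axioms $V_1,\dots,V_n$ given by Lemma~\ref{l:shape}.2 for its variable. Since $t$ is closed, every axiom has exactly one binder.

\paragraph*{Places} An \emph{address} is a word over $\bullet$ and the \emph{indices} $1,2,\dots$, and it selects a linear subtype of a linear type. The empty word selects the whole type. In $T\to A$, the letter $\bullet$ moves to $A$ and the index $i$ moves to the $i$-th leaf of $T$.

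A \emph{place} $Jp$ is a judgment $J$ together with an address $p$ in its right-hand type, and its \emph{type} is the selected subtype. We identify $J$ with $J\epsilon$, and write $Pq$ for the place $P$ with its address extended by $q$. A \emph{$\star$-place} is a place of type $\star$. A \emph{leaf place} $P$ is a place whose address ends with an index, and $d(P)$ is the depth of the leaf selected by this last index. An address, or a place, is \emph{even} or \emph{odd} according to its number of indices.

\begin{definition}[Links]\label{d:links}
Each row of the following table gives a \emph{link} between two places, for every leaf index $i$ and every word $q$ for which these places exist.
\[
\begin{array}{c|cc|l}
&\text{left end}&\text{right end}&\\\hline
\bullet1& Jq& F{\bullet}q& J\text{ an application with function }F\\
\bullet2& J{\bullet}q& Bq& J\text{ an abstraction with body }B\\
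\mathsf{var}& V_i\,q& J\,i\,q& J\text{ an abstraction binding }V_1,\dots,V_n\\
\mathsf{arg}& F\,i\,q& U_i\,q& J\text{ an application with function }F\text{ and arguments }U_1,\dots,U_n
\end{array}
\]
The link is oriented from left to right if $q$ is even, and from right to left if $q$ is odd.
\end{definition}

\begin{lemma}[Basic properties of links]\label{l:links}\leavevmode
\begin{enumerate}
\item If $P$ and $Q$ are linked then they have the same type, and $Pq$ and $Qq$ are linked for every address $q$ in this type.
\item Every place has at most one incoming and at most one outgoing link. The root has no incoming link. A $\star$-place with no outgoing link is the conclusion of a rule $\textsf{T-}\lambda_\star$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q=\epsilon$ the two ends of each row have the same type, by the typing rules and Lemma~\ref{l:shape}. Point 1 follows.

For point 2, call \emph{inner} the ends of the table that lie on $J$ or $V_i$, and \emph{outer} those that lie on $F$, $B$, or $U_i$. A place carries at most one inner end, which is determined by the rule concluding its judgment and by its address. It carries at most one outer end, because a judgment other than the root is the function, the body, or an argument of exactly one judgment. The table shows that links leave even places by inner ends and odd places by outer ends, and that they enter even places by outer ends and odd places by inner ends. This bounds the degrees.

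The inner end is missing only at conclusions of $\textsf{T-}\lambda_\star$ and at abstractions with the empty address. The outer end is missing only at the root, whose only place is even, and at functions with the empty address. Since abstractions and functions have arrow types, the last two claims follow.
\end{proof}

\section{The Occurrences of $\star$ Form a Single Path}

Say that a $\star$-place is \emph{reached} if it is connected to the root by links, regardless of their orientation. We want to show that all $\star$-places are reached. To make this provable by induction, we describe what a judgment may expect from its surroundings: its result has been reached, and each of its inputs is explored entirely whenever it is called in this same sense.

\begin{definition}[Full, safe, and ready places]
A place $P$ is \emph{full} if its type is trim and all the $\star$-places of the form $Pq$ are reached. The other two notions are defined together, by induction on the type of $P$.
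\begin{itemize}
\item A place of type $\star$ is \emph{ready} if it is reached. A place $P$ of type $T\to A$ is \emph{ready} if $P{\bullet}$ is ready and $Pi$ is safe for every leaf index $i$ of $T$.
\item $P$ is \emph{safe} if the implication ``if $P$ is ready then $P$ is full'' holds.
\end{itemize}
\end{definition}

We use two observations, both obtained by induction on the type.
\begin{itemize}
\item[(a)] Linked places agree on being full, ready, and safe, by Lemma~\ref{l:links}.1.
\item[(b)] A full place $P$ is ready. Indeed, at an arrow type, $P{\bullet}$ is full and hence ready, and each $Pi$ is full and hence safe.
\end{itemize}
Let $\pi_J$ be the subderivation ending with $J$. An axiom of $\pi_J$ is \emph{free in $J$} if its binder is not in $\pi_J$.

\begin{lemma}[Ready judgments are fully explored]\label{l:main}
If $J$ is ready and all the axioms free in $J$ are safe, then all the judgments of $\pi_J$ are full.
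\end{lemma}
\begin{proof}
By induction on $\pi_J$, using (a) silently.
\begin{itemize}
\item \emph{Axiom}. $J$ is free in itself, so it is safe. Being ready, it is full.
\item \emph{Rule $\textsf{T-}\lambda_\star$}. At type $\star$, ready and full mean the same.
\item \emph{Abstraction}. That $J$ is ready means that $B$ is ready and that the $V_i$ are safe. So all the axioms free in $B$ are safe, and by the \emph{i.h.} all the judgments of $\pi_B$ are full. These include $B$ and the $V_i$, so $J{\bullet}$ and all the $Ji$ are full. The type of $J$ is then trim by Lemma~\ref{l:shape}.2, and $J$ is full.
\item \emph{Application}. The axioms free in $F$ or in some $U_i$ are free in $J$, hence safe. The \emph{i.h.} for $U_i$ therefore shows that $U_i$ is safe, that is, that $Fi$ is safe. Also $F{\bullet}$ is ready, because $J$ is. Thus $F$ is ready, and by the \emph{i.h.} all the judgments of $\pi_F$ are full. In particular $F{\bullet}$ and the $Fi$ are full, and so are $J$ and the $U_i$. By (b) each $U_i$ is ready, and a second use of the \emph{i.h.} shows that all the judgments of $\pi_{U_i}$ are full.\qedhere
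\end{itemize}
\end{proof}

\begin{proposition}[Single path]\label{p:path}
The type of every judgment is trim. The $\star$-places can be listed without repetition as a directed path $P_0\to\dots\to P_N$, where $P_0$ is the root and $P_N$ is the conclusion of a rule $\textsf{T-}\lambda_\star$.
\end{proposition}
\begin{proof}
The root is ready and has no free axioms, so every judgment is full by Lemma~\ref{l:main}. Hence the types are trim, and the $\star$-places are exactly the connected component of the root. By Lemma~\ref{l:links}.2 this finite component has in-degrees and out-degrees at most $1$, and the root has in-degree $0$. It is therefore a directed path from the root, and the same lemma identifies its last place.
\end{proof}

\section{The Path Is the Run}

We now attach a logged position to every leaf place. Logs and tapes are then read off the derivation.

\paragraph*{Doors} The list $\delta(J)$ of the \emph{doors} of a judgment has one leaf place for each argument that contains it. It is empty at the root, and with the names of Definition~\ref{d:links},
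\[
\delta(F):=\delta(J),\qquad\quad\delta(B):=\delta(J),\qquad\quad\delta(U_i):=(Fi)\cdot\delta(J).
\]
Let $h(J)$ be the number of \textsf{T-many} rules below $J$. By Lemma~\ref{l:shape}.1, the depths of the doors of $J$ add up to $h(J)$.

\paragraph*{Sources} A \emph{source} is a leaf place $Ji$ where $J$ is an abstraction. The axiom $V_i$ then types a position $(x,C\plug{\lambda x.D})$, where $C$ is the context of $J$. Moreover $\delta(V_i)=\delta'\cdot\delta(J)$ for a list $\delta'$ whose length is the level of $D$. We call $(x,\lambda x.D,\delta')$ the \emph{data} of the source. Lemma~\ref{l:shape}.2, applied to the body of $J$, gives the key equation
\begin{equation}\label{e:depth}
d(Ji)\;=\;1+h(V_i)-h(J)\;=\;1+\sum_{Q\in\delta'}d(Q).
\end{equation}

\begin{lemma}[Labels]\label{l:labels}
There is a map $\ell$ from leaf places to logged positions, extended to lists entry by entry, such that:
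\begin{enumerate}
\item linked leaf places have the same label;
\item a source with data $(x,\lambda x.D,\delta')$ has label $(x,\lambda x.D,\ell(\delta'))$;
\item $\spc{\ell(P)}=d(P)\,\X$ for every leaf place $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{thread} is a connected component of the graph of links restricted to leaf places.

\emph{Depth is constant on a thread.} Every link has an end whose address is just $q$, so a link between two leaf places has $q=q'j$ for an index $j$. Replacing $q$ with $q'$ gives two linked places, which have the same type. The two leaf places select the $j$-th leaf of this common type.

\emph{A thread has at most one source.} The incoming link of a source $Ji$ comes from $V_i$, which is not a leaf place. Since in-degrees are at most $1$, a thread with $m$ places and $k$ sources has at most $m-k$ links. Being connected, it has at least $m-1$.

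We give one label to each thread, by induction on its depth $d$. If the thread has a source, we take point 2 as the definition. By~\eqref{e:depth} the places of $\delta'$ have depth less than $d$, so they are already labelled, and the new label has size $\X+\sum_{Q\in\delta'}d(Q)\,\X=d\,\X$. If the thread has no source, any logged position of size $d\,\X$ will do. To get one, start from $(x,\lambda x.\hole,\epsilon)$ and apply $l\mapsto(x,\lambda x.x\hole,l)$ exactly $d-1$ times.
\end{proof}

\begin{definition}[State of a place]
The \LIAM{} state $s(Jp)$ has the position typed by $J$ and the log $\ell(\delta(J))$. Its tape is obtained from $p$ by keeping each $\bullet$ and replacing each index with $\ell(Jp')$, where $p'$ is the prefix of $p$ that ends at this index. Its direction is $\dn$ if $p$ is even, and $\up$ if $p$ is odd.
\end{definition}

\begin{lemma}[Links are transitions]\label{l:step}
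If a link goes from $P$ to $Q$, then the \LIAM{} has a transition $s(P)\to s(Q)$.
\end{lemma}
\begin{proof}
Write the link as in Definition~\ref{d:links}. Truncating its suffix $q$ just after an index gives two linked leaf places, and these have the same label. Hence $q$ contributes the same word $\tau$ to both tapes. With $L:=\ell(\delta(J))$, the logs and tapes at the two ends are as follows, where $(x,\lambda x.D,\delta')$ is the data of the source $Ji$.
\[
\begin{array}{c|ll|ll}
&\text{left log}&\text{left tape}&\text{right log}&\text{right tape}\\\hline
\bullet1& L&\tau& L&\bullet\cdot\tau\\
\bullet2& L&\bullet\cdot\tau& L&\tau\\
\mathsf{var}&\ell(\delta')\cdot L&\tau& L&(x,\lambda x.D,\ell(\delta'))\cdot\tau\\
\mathsf{arg}& L&\ell(Fi)\cdot\tau&\ell(Fi)\cdot L&\tau
\end{array}
\]
If $q$ is even, the positions and directions also match, and each row is the transition of the same name. If $q$ is odd, both directions are flipped and the link is reversed, so each row is the mirror of that transition.
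\end{proof}

\begin{theorem}[The run of a typed term]\label{t:run}
The \LIAM{} run from $t$ is complete, and it is $s(P_0)\to\dots\to s(P_N)$, where $P_0,\dots,P_N$ are all the $\star$-places of $\pi$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:path} and Lemma~\ref{l:step}, this sequence is a run. Its first state is the initial state of $t$. Its last state has the form $(\lambda x.u,C,L,\epsilon,\dn)$, so no transition applies to it. The machine is deterministic, so there is no other complete run from $t$.
\end{proof}

\paragraph*{An Example} Let $t=(\lambda x.xx)(\lambda y.y)$, with root $R$. The function $F$ has type $[[\star]\to\star,[\star]]\to\star$, body $B$, and axioms $V_1,V_2$. The argument $U_1$ has type $[\star]\to\star$ and body $W$, and the argument $U_2$ has type $\star$. The thirteen $\star$-places form the path
\[
R,\quad F{\bullet},\quad B,\quad V_1{\bullet},\quad F1{\bullet},\quad U_1{\bullet},\quad W,\quad U_11,\quad F11,\quad V_11,\quad V_2,\quad F2,\quad U_2.
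\]
Two threads have depth $1$: the thread $\{F1\}$, with label $(x,\lambda x.\hole x,\epsilon)$, and the thread $\{U_11,F11,V_11\}$, with label $l=(y,\lambda y.\hole,\epsilon)$. The remaining thread $\{F2\}$ has depth $2$. The only door of $V_2$ is $V_11$, so $F2$ gets the label $(x,\lambda x.x\hole,l)$. The largest state has size $\max\{2\X,\X+1\}$, which is the weight of the derivation.

\section{Measuring the Space of the Run}

Define the \emph{cost} $c(Jp)$ of a place by counting $1$ for each $\bullet$ in $p$, and $d\,\X$ for each index of $p$ that selects a leaf of depth $d$. By Lemma~\ref{l:labels}.3, the tape of $s(Jp)$ has size $c(Jp)$ and its log has size $h(J)\,\X$. Hence
\begin{equation}\label{e:size}
\spc{s(Jp)}=h(J)\,\X+c(Jp).
\end{equation}
The weights in the typing rules compute the maximum of this quantity, as one sees by unfolding them.

\begin{lemma}[Weights are maxima]\label{l:weights}
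The weight $w$ of $\pi$ is the maximum of $h(J)\,\X+c(Jp)$ over all $\star$-places $Jp$.
\end{lemma}

The theorem of~\cite{Space} follows.

\begin{corollary}[Exact space bound]
Let $t$ be a closed term with a tree type derivation of $\vdash^w t:\star$. Then the \LIAM{} has a complete run $\rho$ from $t$, and $\spc{\rho}=w$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:run}, the states of $\rho$ are exactly the $s(P)$ for $P$ a $\star$-place. By~\eqref{e:size} and Lemma~\ref{l:weights}, their maximum size is $w$.
\end{proof}

\section{Conclusions}

The exact space bound rests on two facts about a single derivation: its occurrences of $\star$ are connected, and the leaves of its types can be labelled consistently by logged positions. The first is proved by induction on the derivation and the second by recursion on depth.

Theorem~\ref{t:run} also measures time, since the run has one state for each $\star$-place. This is the count of~\cite{Time}, here for tree types. That the typable closed terms are precisely the weak head normalizing ones is a separate theorem of~\cite{Space}. We have not reproved it, and the space bound turns out not to depend on it.

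\appendices

\section{Proof of Lemma~\ref{l:shape}}
Point 1 is by induction on $T$. If $T=\emp$, the last rule is \textsf{T-none}, there are no leaves, and both weights are $0$. Otherwise the last rule is \textsf{T-many}, with one premise for each entry of $T$. A linear entry is a leaf of depth $1$, and the leaves of a tree entry become one level deeper. If $T$ is trim, then its tree entries are trim and have at least one leaf, so the $\X$ added by the rule, or by the definition of $\|T\|$, can be moved inside the maxima.

Point 2 is by induction on the derivation. An axiom for $x$ gives $\Gamma(x)=[A]$, with one leaf, of depth $1$. The other rules without premises give $\Gamma(x)=\emp$ and have no axiom for $x$. Rule $\textsf{T-}\lambda$ changes nothing for the variables that remain free. Rules \textsf{T-@} and \textsf{T-many} concatenate both the lists of axioms and the lists of leaves. Rule \textsf{T-many} also adds one to the depth of every leaf and to the number of \textsf{T-many} rules below every axiom. Finally, brackets are only ever added around non-empty trees, so $\emp$ never becomes an entry.\qed

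\section{Proof of Lemma~\ref{l:weights}}
Write $A_J$ and $w_J$ for the type and the weight of a judgment $J$. All the $A_J$ are trim, by Proposition~\ref{p:path}. If $T\to A$ is trim and $T$ has leaves $A_i$ of depths $d_i$, then Lemma~\ref{l:shape}.1 gives
\[
\|T\to A\|=\max\bigl\{1+\|A\|,\ \max_i(d_i\X+\|A_i\|)\bigr\}.
\]
Every linear type contains $\star$, so by induction on types $\|A_J\|$ is the largest cost of a $\star$-place of $J$. It then suffices to prove, by induction on $\pi_J$, that
\[
h(J)\,\X+w_J=\max_{K\text{ in }\pi_J}\bigl(h(K)\,\X+\|A_K\|\bigr),
\]
and to take for $J$ the root.
\begin{itemize}
\item For \textsf{T-Var} and $\textsf{T-}\lambda_\star$, we have $w_J=\|A_J\|$.
\item For an abstraction, $w_J=\max\{w_B,\|A_J\|\}$ and $h(B)=h(J)$.
\item For an application, $w_J=\max\{w_F,\max_i(d_i\X+w_{U_i})\}$ by Lemma~\ref{l:shape}.1, while $h(F)=h(J)$ and $h(U_i)=h(J)+d_i$. The term $K=J$ does not affect the maximum, because $\|A_J\|\leq\|A_F\|$.\qed
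\end{itemize}

\end{document}
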